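\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}{\widehat\nabla}

\title{Conformally equivariant quantization\\ by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duval and Ovsienko proved that, on a conformally flat manifold, second-order
operators from $\lambda$-densities to $\mu$-densities admit a unique conformally
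equivariant symbol calculus, unless $\mu-\lambda$ is one of five resonant
values. We give a short elementary proof. Integration by parts turns the
quantization map into a bracket of two scalar densities, and equivariance into
a linear system with three unknowns. Existence, uniqueness, the resonant cases,
the explicit formula and its extension to curved manifolds are all read off
from this system and its first-order analogue.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Duval and
Ovsienko \cite{DO}, which identifies second-order differential operators on a
conformal manifold with their symbols.

Let $M$ have dimension $n=p+q\geq2$ and carry a conformal structure of signature
$(p,q)$. Denote by $\cD^2_{\lambda,\mu}$ the space of differential operators of
order at most two from $\lambda$-densities to $\mu$-densities, and by
$\cS^2_\delta$, where $\delta=\mu-\lambda$, the corresponding space of symbols.
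A \emph{quantization} is a linear map
\[
\cQ:\cS^2_\delta\longrightarrow\cD^2_{\lambda,\mu}
\]
which sends each homogeneous symbol $P$ of degree $k$ to an operator of order at
most $k$ with principal symbol $P$. Such a map is triangular, hence bijective.
When $M$ is conformally flat, $\so(p+1,q+1)$ acts locally on both spaces.

\begin{thm}[\cite{DO}]\label{Main}
Let $M$ be conformally flat, and suppose that
\begin{equation}\label{Reson}
\delta\notin\Big\{\frac2n,\ \frac{n+2}{2n},\ 1,\ \frac{n+1}n,\ \frac{n+2}n\Big\}.
\end{equation}
(i) There is an $\so(p+1,q+1)$-equivariant quantization. In particular, the
modules $\cS^2_\delta$ and $\cD^2_{\lambda,\mu}$ are isomorphic.

\noindent
(ii) There is only one such quantization.
\end{thm}

The excluded values of $\delta$ are called resonant.

\begin{thm}[cf.\ \cite{DO}]\label{MainRes}
For resonant $\delta$, the two modules are isomorphic if and only if
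$(\lambda,\mu)$ appears in the table
\begin{equation}\label{Table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c||c|c|c|c|c|}
\hline
\delta&\frac2n&\frac{n+2}{2n}&1&\frac{n+1}n&\frac{n+2}n\\
\hline
(\lambda,\mu)&(\frac{n-2}{2n},\frac{n+2}{2n})&(0,\frac{n+2}{2n})&(0,1)&
(0,\frac{n+1}n)&(-\frac1n,\frac{n+1}n)\\
&&(\frac{n-2}{2n},1)&&(-\frac1n,1)&\\
\hline
\end{array}
\end{equation}
An equivariant quantization then exists, but is not unique.
\end{thm}

We also recover the other principal result of \cite{DO}: the quantization has an
explicit expression which is conformally invariant on curved manifolds as well
(Corollary \ref{Exist}).

The idea is to write
\[
\int\psi\,\cQ(P)\phi=\int\la P,B(\phi,\psi)\ra
\]
and to study $B$ instead of $\cQ$. The tensor $P$ is then never differentiated,
and only the Hessians of the two scalar densities $\phi$ and $\psi$ matter.
Metric traces enter through a single endomorphism $J$ with two eigenvalues, so
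that trace-free and pure-trace symbols are handled by the same computation.

\begin{rmk}[Earlier proofs]
The proof in \cite{DO} combines a locality theorem from \cite{LO}, Peetre's
theorem, Weyl's invariant theory and a table of commutators. The curved case is
a separate computation there, leading to nine equations. Duval, Lecomte and
Ovsienko \cite{DLO} diagonalize the Casimir operator. This works in every order
and is the quickest earlier route to Theorem \ref{Main} known to us, but the
eigenvalues alone give neither the formula, nor the table (\ref{Table}), nor the
curved case. Later treatments use Cartan connections \cite{MR}, tractors
\cite{CS,Sil} or Lie algebra cohomology \cite{Mic}. Our proof uses none of these
tools. Its inputs are Taylor's formula, integration by parts and the classical
conformal rescaling laws.
\end{rmk}

\begin{rmk}[Related ideas]
Neither the theorems nor the brackets below are claimed as new; the contribution
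is the proof. The closest computation is Eastwood's \cite{Eas}, who obtains the
invariance of the formula for trace-free symbols directly from the rescaling
laws, without transposing and without treating uniqueness. Transposition of
invariant bilinear operators is a classical device, see \cite{Gro}. For $n=1$
our brackets are the first transvectants, or Rankin--Cohen brackets, whose link
with symbol calculus is known from \cite{CMZ}. The trace of our second bracket
is the first Ovsienko--Redou operator \cite{OR,CLY}, and its trace-free part is
familiar in conformal field theory \cite{CDT}. Lemma \ref{Local} is a variant of
the locality theorem of \cite{LO}, which we prove directly.
\end{rmk}

Section \ref{Defs} fixes the notation. In Section \ref{Formulae} we write down
the quantization and prove its invariance, and Section \ref{Appl} gives
examples. Section \ref{Equations} shows that equivariance forces our equations.
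The two theorems are deduced in Section \ref{Proofs}.

\section{Operators, symbols and brackets}\label{Defs}

\subsection{The modules}

Let $\cF_\lambda$ be the space of smooth sections of $|\Lambda^nT^*M|^\lambda$,
with $\lambda$ real or complex. In coordinates, a vector field acts on it by
$L_X\phi=X\phi+\lambda(\operatorname{div}X)\phi$, and it acts on operators by
the commutator. Let $\cS_{k,\delta}$ be the space of symmetric contravariant
$k$-tensors with coefficients in $\delta$-densities, so that
$\cS^2_\delta=\cS_{0,\delta}\oplus\cS_{1,\delta}\oplus\cS_{2,\delta}$.

Given a metric $g$, we write $\la\,,\ra$ for contractions and
$\alpha\cdot\omega=\frac12(\alpha\otimes\omega+\omega\otimes\alpha)$. On
symmetric covariant $2$-tensors we define
\[
JS=S-\tfrac12(\tr S)\,g ,
\]
and on contravariant ones we use the transpose, again denoted by $J$. This
endomorphism depends only on the conformal class of $g$. Its eigenvalues are
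\[
\eps=1\ \text{ on trace-free tensors},\qquad
\eps=1-\tfrac n2\ \text{ on pure-trace tensors}.
\]

\subsection{Flat conformal structures}

The M\"obius transformations of $\bbR^{p,q}$, which make up the action of
$\mathrm O(p+1,q+1)$, are generated by the similarities and the inversion
$x\mapsto x/\la x,x\ra$. Their Lie algebra $\so(p+1,q+1)$ is spanned by the
translations, the rotations, the dilation $E=x^i\partial_i$ and the fields
\[
X_\alpha=\alpha(x)\,x^i\partial_i-\tfrac12\la x,x\ra\,\alpha^i\partial_i ,
\qquad \operatorname{div}X_\alpha=n\,\alpha(x),
\]
where $\alpha$ is a linear form. A flat conformal structure on $M$ is an atlas
of \emph{adapted} charts whose transition maps are locally M\"obius. For
$n\geq3$ a conformally flat metric determines this atlas, by Liouville's
theorem. For $n=2$ the atlas is part of the data, since it is what defines the
local action.

As the action is local, an equivariant map on $M$ is understood to be defined on
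all open subsets, compatibly with restriction. On $\bbR^n$, or on a convex open
subset, we prove uniqueness among \emph{all} linear maps, with no locality or
continuity assumption. For other global actions, see Remark \ref{Global}.

\subsection{Transposition}

Throughout, $\phi\in\cF_\lambda$ and $\psi\in\cF_{1-\mu}$. A \emph{bracket} of
degree $k$ is a bidifferential operator $B_k(\phi,\psi)$ whose values are
symmetric covariant $k$-tensors with coefficients in $(1-\delta)$-densities.
Consider the identity
\begin{equation}\label{Transp}
\int\psi\,\cQ(P)\phi=\int\la P,B_k(\phi,\psi)\ra,
\qquad P\in\cS_{k,\delta},
\end{equation}
for all compactly supported $\psi$. By integration by parts, it defines a
bijection between brackets and maps $\cQ$ for which $\cQ(P)\phi$ is
bidifferential in $(P,\phi)$. The Lie derivative of a compactly supported
$1$-density has zero integral. Therefore $\cQ$ commutes with $L_X$ if and only
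if
\begin{equation}\label{Leibniz}
L_XB_k(\phi,\psi)=B_k(L_X\phi,\psi)+B_k(\phi,L_X\psi).
\end{equation}

\section{Explicit formul{\ae} for the quantization}\label{Formulae}

\subsection{The linear systems}

Put
\[
a=n\lambda,\qquad b=n(1-\mu),\qquad s=a+b=n(1-\delta).
\]
Consider the system in two unknowns
\begin{equation}\label{I}
ar=bt,\qquad r+t=1,
\end{equation}
and, for each of the two eigenvalues $\eps$ of $J$, the system in three unknowns
\begin{equation}\label{II}
(a+\eps)u=bv,\qquad (b+\eps)w=av,\qquad u+2v+w=1.
\end{equation}
Up to sign, their determinants are $s$ and $(s+\eps)(s+2\eps)$. These vanish for
$s=n-2,\ \frac n2-1,\ 0,\ -1,\ -2$, that is, \emph{exactly at the five
resonances}. Under the condition (\ref{Reson}) the solutions are
$(r,t)=(b,a)/s$ and
\begin{equation}\label{Sol}
(u,v,w)=\frac{\big(b(b+\eps),\ (a+\eps)(b+\eps),\ a(a+\eps)\big)}
{(s+\eps)(s+2\eps)}\,.
\end{equation}

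\subsection{The brackets and the quantization map}

Choose solutions of (\ref{I}) and of both systems (\ref{II}), assuming that they
exist. Regard $u,v,w$ as endomorphisms of the symmetric $2$-tensors, acting on
each eigenspace of $J$ by the corresponding scalars.

Let $g$ be a metric, $\nabla$ its Levi-Civita connection, and $\rho$ a symmetric
covariant $2$-tensor. Set $H\phi=\nabla^2\phi-a\rho\,\phi$ and
$H\psi=\nabla^2\psi-b\rho\,\psi$, and define
\begin{equation}\label{Brackets}
\begin{aligned}
B_0&=\phi\psi,\\
B_1&=r\,\psi\nabla\phi-t\,\phi\nabla\psi,\\
B_2&=u(\psi H\phi)-2v(\nabla\phi\cdot\nabla\psi)+w(\phi H\psi).
\end{aligned}
\end{equation}
Integrate by parts in (\ref{Transp}), using $r+t=1$ and $u+2v+w=1$. The result
is a quantization $\cQ_{g,\rho}$. It sends a symbol of degree zero to the
operator of multiplication by it, a symbol of degree one to
$P^i\nabla_i+t\,\nabla_iP^i$, and a symbol of degree two with $JP=\eps P$ to
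\begin{equation}\label{Q2}
P^{ij}\nabla_i\nabla_j+2(v+w)(\nabla_iP^{ij})\nabla_j
+w\,(\nabla_i\nabla_jP^{ij})-(au+bw)\,\rho_{ij}P^{ij}.
\end{equation}
In the non-resonant case $t=\lambda/(1-\delta)$, and
\[
v+w=\frac{a+\eps}{s+2\eps},\qquad
w=\frac{a(a+\eps)}{(s+\eps)(s+2\eps)},\qquad
au+bw=\frac{ab}{s+\eps}.
\]

\subsection{Conformal invariance}

\begin{thm}\label{Inv}
For any smooth function $f$, the map $\cQ_{g,\rho}$ is unchanged when
$(g,\rho)$ is replaced by
\begin{equation}\label{Rule}
\widehat g=e^{2f}g,\qquad \widehat\rho=\rho-\nabla df+J(df\cdot df).
\end{equation}
\end{thm}

\begin{proof}
It suffices to show that the brackets are unchanged. Put $\theta=df$. Since the
volume density is multiplied by $e^{nf}$,
\[
\hn\phi=\nabla\phi-a\theta\phi,\qquad \hn\psi=\nabla\psi-b\theta\psi .
\]
Hence $\widehat B_1-B_1=(bt-ar)\,\theta\phi\psi=0$.

The Christoffel symbols change by
$\theta_i\delta^k_j+\theta_j\delta^k_i-\theta^kg_{ij}$, and the contraction of
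this tensor with a $1$-form $\omega$ is $2J(\theta\cdot\omega)$. Hessians being
symmetric, we may symmetrize every term, and we get
\begin{align*}
\hn^2\phi&=\nabla^2\phi-a\phi\nabla\theta-a\,\theta\cdot\nabla\phi
-(a+2J)(\theta\cdot\hn\phi),\\
-a\widehat\rho\,\phi&=-a\rho\,\phi+a\phi\nabla\theta
-J\big(\theta\cdot(\nabla\phi-\hn\phi)\big).
\end{align*}
Set $\Phi=\psi\,\theta\cdot(\nabla\phi+\hn\phi)$ and
$\Psi=\phi\,\theta\cdot(\nabla\psi+\hn\psi)$. Adding the two lines, and doing
the same for $\psi$, gives
\[
\psi(\widehat H\phi-H\phi)=-(a+J)\Phi,\qquad
\phi(\widehat H\psi-H\psi)=-(b+J)\Psi .
\]
Moreover
$2(\hn\phi\cdot\hn\psi-\nabla\phi\cdot\nabla\psi)=-b\Phi-a\Psi$. Thus
\[
\widehat B_2-B_2=\big(bv-(a+J)u\big)\Phi+\big(av-(b+J)w\big)\Psi ,
\]
which is zero by (\ref{II}).
\end{proof}

\begin{cor}\label{Exist}
Suppose that the systems (\ref{I}) and (\ref{II}) are solvable.

\noindent
(i) On any pseudo-Riemannian manifold of dimension $n\geq3$, let $\rho$ be the
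Schouten tensor $\frac1{n-2}\big(\mathrm{Ric}-\frac{R}{2(n-1)}g\big)$. Then
$\cQ_{g,\rho}$ depends only on the conformal class of~$g$.

\noindent
(ii) On a manifold with a flat conformal structure, the maps $\cQ_{g,0}$, where
$g$ is the flat metric of an adapted chart, glue to an
$\so(p+1,q+1)$-equivariant quantization.
\end{cor}

\begin{proof}
(i) The classical transformation law of the Schouten tensor is (\ref{Rule});
see \cite[Theorem 1.159]{Bes} or \cite[\S2.1]{Sil}.

(ii) A similarity pulls the flat metric back to $e^{2f}g$ with $f$ constant. For
the inversion, $f=-\log|\la x,x\ra|$. In both cases $\nabla df=J(df\cdot df)$;
for the inversion each side equals
$4x_ix_j/\la x,x\ra^2-2g_{ij}/\la x,x\ra$. By Theorem \ref{Inv}, $\cQ_{g,0}$
commutes with these maps. It therefore commutes with any composite of them:
first on the dense open set where all the factors are defined, and then, by
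continuity, wherever the composite is defined. This gives the gluing and, by
differentiation along one-parameter subgroups, the equivariance.
\end{proof}

\begin{rmk}
Splitting $P$ into its trace-free and pure-trace parts turns (\ref{Q2}), with
the Schouten tensor, into the six-coefficient formula of \cite{DO}. For $n=2$,
write a metric of the conformal class as $e^{2f}g$ in an adapted chart, and give
it the tensor $-\nabla df+J(df\cdot df)$. By Theorem \ref{Inv}, formula
(\ref{Q2}) then yields the same map for all these metrics. This tensor accounts
for the Schwarzian derivative in \cite{DO}. Everything also applies to $n=1$,
where the only eigenvalue is $\eps=\frac12$.
\end{rmk}

\section{Applications}\label{Appl}

The Hamiltonian $g^{ij}\xi_i\xi_j$ of the geodesic flow is parallel and pure
trace, and $\tr\rho=R/(2(n-1))$ in all the above cases with $n\geq2$. For
non-resonant $\delta$, formula (\ref{Q2}) therefore sends it to the Laplacian
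of \cite{DO},
\[
\Delta+\frac{n^2\lambda(\mu-1)}{(n-1)(n+2-2n\delta)}\,R .
\]
At the resonance $a=b=\frac n2-1$, the solution $(u,v,w)=(1,0,0)$ gives the
Yamabe operator $\Delta-\frac{n-2}{4(n-1)}R$.

\section{Equations imposed by equivariance}\label{Equations}

In this section $U$ is a convex open subset of $\bbR^{p,q}$, and all modules are
taken over $U$. Any point of $U$ may serve as the origin.

\subsection{Translations and dilations}

\begin{lem}\label{Local}
Let $\cQ:\cS_{k,\delta}\to\cD^2_{\lambda,\mu}$ be a linear map commuting with
the infinitesimal translations and dilations, and let $A_\ell(P)$ be the
coefficient of order $\ell$ of $\cQ(P)$. Then $A_\ell$ is a differential
operator with constant coefficients, homogeneous of order $k-\ell$. It is zero
if $\ell>k$.
\end{lem}

\begin{proof}
Put $m=k-\ell$, and let $E$ act componentwise. The dilation acts on $P$ by
$E+n\delta-k$, and on the coefficient of order $\ell$ by $E+n\delta-\ell$. Hence
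\[
A_\ell\big((E-m)P\big)=E\,A_\ell(P),
\]
and the right-hand side vanishes at the origin. The image of $E-m$ contains the
homogeneous polynomials of degree different from $m$. It also contains every $F$
whose derivatives of order at most $m$ vanish at the origin (every $F$, if
$m<0$). Indeed,
\[
G(x)=\int_0^1\tau^{-m-1}F(\tau x)\,d\tau
\]
is then smooth by Taylor's formula, and $(E-m)G=F$. So $A_\ell(P)(0)$ depends
only on the derivatives of order exactly $m$ of $P$ at $0$, and likewise at
every point of $U$. Finally, if $P$ is a polynomial of degree $m$, then
$\partial_iA_\ell(P)=A_\ell(\partial_iP)=0$. The coefficients of $A_\ell$ are
therefore constant.
\end{proof}

\subsection{The fields $X_\alpha$}

\begin{pro}\label{Nec}
If there is an equivariant quantization on $U$, then the systems (\ref{I}) and
(\ref{II}) are solvable. If their determinants are nonzero, there is at most one
equivariant quantization on $U$.
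\end{pro}

\begin{proof}
By Lemma \ref{Local}, the brackets of an equivariant quantization exist, have
constant coefficients, and are homogeneous of order $k$. Thus $B_0=\phi\psi$ and
\begin{align*}
B_1&=\psi\,r(d\phi)-\phi\,t(d\psi),\\
B_2&=\psi\,u(\partial^2\phi)-2v(d\phi\otimes d\psi)+\phi\,w(\partial^2\psi),
\end{align*}
where $r,t,u,v,w$ now denote unknown constant linear maps. The condition on
principal symbols says that $r+t=\mathrm{Id}$, and that $u+2v+w=\mathrm{Id}$ on
symmetric tensors.

The field $X_\alpha$ vanishes at the origin together with its first derivatives.
So the left-hand side of (\ref{Leibniz}) is zero at that point. On
$\cF_\lambda$, for a linear form $\omega$, we have
\[
L_{X_\alpha}1=a\,\alpha(x),\qquad
L_{X_\alpha}\omega=\big((a+J)(\alpha\cdot\omega)\big)(x,x),
\]
and the same holds on $\cF_{1-\mu}$ with $b$ in place of $a$. Evaluate
(\ref{Leibniz}) at the origin, with $(\phi,\psi)=(1,1)$ for $k=1$, and with
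$(\phi,\psi)=(\omega,1)$ and $(1,\omega)$ for $k=2$. This gives
$a\,r(\alpha)=b\,t(\alpha)$ and
\[
u\big((a+J)(\alpha\cdot\omega)\big)=b\,v(\omega\otimes\alpha),\qquad
w\big((b+J)(\alpha\cdot\omega)\big)=a\,v(\alpha\otimes\omega).
\]
By linearity we obtain three facts.
\begin{itemize}
\item For a covector $\alpha$, the pair $(r\alpha,t\alpha)$ solves (\ref{I})
with $\alpha$ in place of $1$.
\item For a symmetric tensor $S$ with $JS=\eps S$, the triple $(uS,vS,wS)$
solves (\ref{II}) with $S$ in place of $1$.
\item For a skew tensor $T$, we have $a\,v(T)=b\,v(T)=0$.
\end{itemize}
Applying a linear functional equal to $1$ on $\alpha$, respectively on $S$,
shows that the scalar systems are solvable. If the determinants are nonzero, the
first two facts determine $r,t,u,w$, and also $v$ on symmetric tensors. The
third gives $v(T)=0$, because $a+b\neq0$. The brackets are thus determined, and
so is the quantization.
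\end{proof}

\section{Proofs of the main theorems}\label{Proofs}

\subsection{Proof of Theorem \ref{Main}}

Under the condition (\ref{Reson}), the determinants of (\ref{I}) and (\ref{II})
are nonzero. Existence is Corollary \ref{Exist}(ii). Uniqueness is Proposition
\ref{Nec}, applied in adapted charts with convex image. \qed

\subsection{Proof of Theorem \ref{MainRes}}

Any isomorphism of modules $\cQ$ can be normalized on a convex chart. Indeed, by
Lemma \ref{Local}, for $P\in\cS_{k,\delta}$ the operator $\cQ(P)$ has order at
most $k$, and its principal symbol is $N_kP$ for a constant endomorphism $N_k$.
This endomorphism commutes with the action, as the principal symbol does. It is
invertible, because a constant $P$ with $N_kP=0$ satisfies $\cQ(P)=0$. Hence
$P\mapsto\cQ(N_k^{-1}P)$ is an equivariant quantization. By Proposition
\ref{Nec} and Corollary \ref{Exist}(ii), the modules are therefore isomorphic if
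and only if (\ref{I}) and both systems (\ref{II}) are solvable.

If $s=0$, the system (\ref{I}) is solvable exactly when $a=b=0$.

Suppose that $(s+\eps)(s+2\eps)=0$. The numerator of (\ref{Sol}) solves the
first two equations of (\ref{II}), and satisfies $u+2v+w=0$. Up to sign, its
entries are the $2\times2$ minors of those two equations. If it is nonzero, it
spans their solutions, and (\ref{II}) is inconsistent. It is zero exactly when
\[
(a,b)\in\{(-\eps,-\eps),\ (-\eps,0),\ (0,-\eps)\},
\]
and then $(1,0,0)$ or $(0,0,1)$ solves (\ref{II}).

For $n\geq3$, only one system is singular at each resonance. For $n=2$, the
first three resonances coincide, and the two singular systems both require
$a=b=0$. Substituting $\lambda=a/n$ and $\mu=1-b/n$ gives the table
(\ref{Table}). Finally, a solvable singular system has several solutions. They
give different brackets (\ref{Brackets}), hence different quantizations. \qed

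\begin{rmk}\label{Global}
If $\so(p+1,q+1)$ acts globally on $M$, as it does on the sphere, one can also
ask whether a non-local equivariant quantization exists. For non-resonant
$\delta$ this is excluded by an observation of \cite{DLO}, which we recall for
completeness; nothing above depends on it. With
$X_{ij}=x_i\partial_j-x_j\partial_i$, the Casimir element is
$E^2-nE-\frac12X_{ij}X^{ij}-2X_{dx^i}\partial_i$. Evaluate it at the origin of
an adapted chart, where the last term drops out. On symbols of degree $0$, of
degree $1$, and of degree $2$ with $JP=\eps P$, it acts as $s(s-n)$ plus $0$,
$2s$ and $4(s+\eps)$ respectively. Different degrees thus have different
eigenvalues, so every equivariant linear map lowering the degree is zero. The
leading term of the difference of two quantizations would be such a map.
\end{rmk}

\section{Conclusion and outlook}

The second-order theory reduces to the systems (\ref{I}) and (\ref{II}). Their
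determinants give the resonances, and their solutions give the quantization on
flat and curved manifolds alike. The transposition (\ref{Transp}) and the proof
of Lemma \ref{Local} work in any order. We have not examined whether the
higher-order systems can be put in a comparably simple form.

\end{document}
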